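\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\wcomp}{W_{\psi,\varphi}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Orb}{Orb}

\title[Weak supercyclicity and cyclicity on Fock spaces]{Weak supercyclicity and cyclicity of weighted composition operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

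\begin{abstract}
Carroll and Gilmore proved that weighted composition operators on the Fock spaces of the plane are never supercyclic, and asked about the weak topology and about higher dimensions. Both questions are settled. On $\F^p(\C^d)$ such an operator is never supercyclic, and it is weakly supercyclic precisely when $p>2$ and its symbol is an isometry of $\C^d$ without fixed points. The pointwise supercyclic operators and the cyclic operators are also characterised, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero weighted composition operator $\wcomp f=\psi\cdot(f\circ\varphi)$ can be bounded on a Fock space only when its symbol is affine, $\varphi(z)=Az+b$ with $\norm{A}\le 1$. This rigidity goes back to Carswell et al.~\cite{CMS03} in the unweighted case, and the weighted theory was developed by Ueki~\cite{Uek07}, Le~\cite{Le14}, and Tien and Khoi~\cite{TK18}, among others.

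Carroll and Gilmore~\cite{CG21} proved that $\wcomp$ is never supercyclic on $\F^p(\C)$, $1\le p<\infty$, or on $\F^\infty_0(\C)$; see also Mengestie and Seyoum~\cite{MS21}. They closed by asking whether it can be weakly supercyclic, and what happens on $\C^d$. For unweighted operators on $\F^2(\C^d)$, Bayart and Tapia-Garc\'ia~\cite{BT24} excluded supercyclicity even for the topology of pointwise convergence. They also characterised cyclicity, completing work begun in \cite{GI08} and \cite{JPZ17}. Ishikawa~\cite{Ish26} showed, for very general spaces of holomorphic functions, that the symbol of a supercyclic weighted composition operator has no periodic point. A negative answer to the question on weak supercyclicity in one variable is stated by Mengestie~\cite{Men21}. However, the argument there does not apply to symbols without a fixed point (Remark~\ref{rmk:Men}).

We show that the answer is in fact affirmative, and we identify all the examples (Theorem~\ref{thm:super}). In any dimension, $\wcomp$ is weakly supercyclic if and only if $p>2$, the matrix $A$ is unitary and $\varphi$ has no fixed point. It is supercyclic for pointwise convergence if and only if $\psi$ is zero-free, $A$ is invertible and $\varphi$ has no fixed point. It is never supercyclic for the norm. None of these three answers changes if the orbit of a line is replaced by the orbit of a finite-dimensional subspace.

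Our second result is a list of all the cyclic weighted composition operators (Theorem~\ref{thm:cyclic}). It extends the theorem of Bayart and Tapia-Garc\'ia, which is used in one case of the proof, to arbitrary multipliers and exponents.

The threshold $p=2$ has two precedents. Atzmon and Olevskii~\cite{AO96} found that the integer translates of one function can span $L^p(\R)$ when $p>2$. Shkarin~\cite{Shk07}, following work of Sanders~\cite{San05} on $c_0(\Z)$, proved that the bilateral shift on $\ell^p(\Z)$ is weakly supercyclic exactly when $p>2$. Our construction of weakly dense orbits (Theorem~\ref{thm:dense}) adapts his method.

\section{Background}

\subsection{Fock spaces}

The facts collected here can be found in Zhu~\cite{Zhu12} for $d=1$ and in Janson et al.~\cite{JPR87} for general $d$. For an entire function $f$ on $\C^d$ we put
\[
f^\sharp(z)=\abs{f(z)}\,e^{-\abs{z}^2/2}.
\]
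The Fock space $\F^p=\F^p(\C^d)$, $1\le p\le\infty$, consists of the entire functions with $f^\sharp\in L^p(\C^d,\mathrm{d}m)$, where $m$ is Lebesgue measure. Its norm is the multiple of $\norm{f^\sharp}_{L^p}$ for which $\norm{1}=1$. The subspace $\F_0^\infty$ of $\F^\infty$ is defined by the condition that $f^\sharp$ vanish at infinity. As $\F^\infty$ is not separable, we work with the scale
\[
X_p=\F^p\quad(1\le p<\infty),\qquad X_\infty=\F_0^\infty .
\]
The spaces with weight $e^{-\alpha\abs{z}^2/2}$ reduce to these by a dilation of $\C^d$, so nothing is lost by taking $\alpha=1$.

We have $f^\sharp(z)\le\norm{f}$ for all $f\in\F^p$ and $z\in\C^d$. The polynomials are dense in each $X_p$, and $X_p$ embeds continuously in $X_r$ for $p\le r\le\infty$. The kernel functions $e^{\ip{\cdot}{w}}$ span a dense subspace of $X_p$, and
\begin{equation}\label{eq:repro}
f(w)=\pi^{-d}\int_{\C^d} f(a)\,e^{\ip{w}{a}-\abs{a}^2}\dm(a),\qquad f\in\F^2 .
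\end{equation}
The Weyl operators
\[
(T_af)(z)=e^{-\ip{z}{a}-\abs{a}^2/2}f(z+a),\qquad a\in\C^d,
\]
satisfy $(T_af)^\sharp(z)=f^\sharp(z+a)$ and $T_aT_b=e^{-i\Im\ip{a}{b}}T_{a+b}$. They are therefore invertible isometries of all these spaces. The function $T_{-w}1$ is the normalised kernel at $w$, and $(T_{-w}1)^\sharp(z)=e^{-\abs{z-w}^2/2}$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Dynamics of weighted composition operators}

Throughout, $\psi\colon\C^d\to\C$ and $\varphi\colon\C^d\to\C^d$ are entire, $\psi\not\equiv0$, and $W=\wcomp$ is bounded on $X_p$. The orbit of a subspace $E\subset X_p$ is
\[
\Orb(E)=\bigcup_{n\ge0}W^nE .
\]
Following Feldman~\cite{Fel02}, we call $W$ \emph{$N$-supercyclic} for a given topology on $X_p$ if $\Orb(E)$ is dense in that topology for some $E$ of dimension $N$. Supercyclicity is the case $N=1$, and it implies $N$-supercyclicity for every $N$.

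The operator is \emph{cyclic} if the vectors $W^nf$, $n\ge0$, span a dense subspace for some $f$. An element of $\ker(W^*-\mu)$ is then determined by its value at $f$, so a cyclic operator satisfies
\begin{equation}\label{eq:simple}
\dim\ker(W^*-\mu)\le1\qquad(\mu\in\C).
\end{equation}
We refer to \cite{BM09} for the general theory. The two results that we extend are the following.

\begin{thmA}[Carroll and Gilmore~\cite{CG21}]\label{thmA}
If $d=1$ and $1\le p\le\infty$, then $W$ is not supercyclic for the norm topology of $X_p$.
\end{thmA}

\begin{thmA}[Bayart and Tapia-Garc\'ia~{\cite[Theorem 1.1]{BT24}}]\label{thmB}
Let $\norm{A}\le1$. The operator $C_Af=f\circ A$ is cyclic on $\F^2(\C^d)$ if and only if $A$ is invertible and the following conditions hold.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item Either $A$ is diagonalisable, or its Jordan form has one block of size two and all other blocks of size one.
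\item If $\lambda_1,\dots,\lambda_k$ are the eigenvalues of $A$, repeated by geometric multiplicity, then $\lambda_1^{\beta_1}\cdots\lambda_k^{\beta_k}\ne1$ for every $\beta\in\Z^k\setminus\{0\}$.
\end{enumerate}
\end{thmA}

We do not use Theorem~\ref{thmA}. We do need the strong Noetherian property of analytic sheaves (see \cite[Chapter II, (3.22)]{Dem12} or \cite[Chapter 5]{GR84}).

\begin{thmA}\label{thmC}
On a complex manifold, an increasing sequence of coherent subsheaves of a coherent analytic sheaf is stationary on each compact set.
\end{thmA}

\section{A normal form for $\wcomp$ and its iterates}

We first separate the isometric part of the symbol from its contracting part. That the symbol is affine is known \cite{Le14,TK18}, and we repeat the short argument.

\begin{lemma}\label{lem:normal}
We have $\varphi(z)=Az+b$ with $\norm{A}\le1$. There is an orthogonal decomposition $\C^d=V_1\oplus V_2$, $z=(x,y)$, in which $A=U\oplus B$, where $U$ is unitary and the eigenvalues of $B$ lie in the open unit disc. For a suitable $z_0$,
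\begin{equation}\label{eq:normal}
(T_{z_0}WT_{-z_0}f)(x,y)=u(y)\,e^{-\ip{x}{v}-\abs{v}^2/2}\,f(Ux+v,By),
\end{equation}
where $v\in V_1$, $Uv=v$, and $u$ is an entire function on $V_2$ with
\begin{equation}\label{eq:u}
\abs{u(y)}\le C\,e^{(\abs{y}^2-\abs{By}^2)/2}.
\end{equation}
Moreover, $v=0$ if and only if $\varphi$ has a fixed point.
\end{lemma}

\begin{proof}
Applying $W$ to the normalised kernel at $\varphi(z)$ and evaluating at $z$ gives
\begin{equation}\label{eq:M}
\abs{\psi(z)}\,e^{(\abs{\varphi(z)}^2-\abs{z}^2)/2}\le\norm{W}.
\end{equation}
Fix $z$ with $\psi(z)\ne0$, let $\xi$ be a unit vector, and write $\varphi(z+t\xi)=\sum_k c_kt^k$. We average the logarithm of \eqref{eq:M} over the points $z+t\xi$ with $\abs{t}=r$. Since $\log\abs{\psi}$ is plurisubharmonic, we get $\sum_k\abs{c_k}^2r^{2k}\le r^2+C$ for all $r$. Hence $\abs{c_1}\le1$ and $c_k=0$ for $k\ge2$, which proves the first assertion.

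As $A$ is a contraction, $A\xi=\lambda\xi$ with $\abs{\lambda}=1$ is equivalent to $A^*\xi=\overline\lambda\xi$. The span $V_1$ of such eigenvectors therefore reduces $A$, and this gives the decomposition. It also follows that $\ker(I-A)$ is the orthogonal complement of the range of $I-A$. Thus $b=v+(I-A)z_0$ with $Av=v$, and $v=0$ exactly when $\varphi$ has a fixed point.

The operator $T_{z_0}WT_{-z_0}$ has symbol $Az+v$. Its multiplier $\psi_0(z)$ is the product of $\psi(z+z_0)$ and the exponential of an affine function. For this operator \eqref{eq:M} reads
\[
\bigl|\psi_0(x,y)\,e^{\ip{x}{v}+\abs{v}^2/2}\bigr|\le\norm{W}\,e^{(\abs{y}^2-\abs{By}^2)/2}.
\]
By Liouville's theorem the entire function on the left does not depend on $x$, and we call it $u(y)$.
\end{proof}

Weyl operators are homeomorphisms for the norm, weak, locally uniform and pointwise topologies. Multiplying $W$ by a non-zero constant does not change the orbit of a subspace. \emph{In all proofs we may therefore assume that $W$ itself is given by the right-hand side of \eqref{eq:normal}, and that $u(0)=1$ if $\psi$ is zero-free.} We fix $0<\rho<1$ with $\norm{B^n}\le C\rho^n$ for $n\geq 0$, and we set
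\[
(Sf)(x,y)=e^{-\ip{x}{v}-\abs{v}^2/2}f(Ux+v,y),\qquad (Df)(x,y)=f(x,By).
\]
Then $Wf=u\cdot SDf$. The operator $S$ commutes with $D$ and with multiplication by functions of $y$. It is an invertible isometry of $X_p$, and
\begin{equation}\label{eq:S}
(S^nf)^\sharp(x,y)=f^\sharp\bigl(U^n(x+nv),y\bigr),\qquad n\in\Z .
\end{equation}
If $A$ is unitary, then $V_2=\{0\}$ and $W=S$.

The next formula is a several-variable form of \cite[Lemma 4.1]{CG21}.

\begin{lemma}\label{lem:iterates}
Suppose that $\psi$ is zero-free. Then $\log\psi$ is a polynomial of degree at most two. If $Q_2$ is its homogeneous part of degree two, the series
\begin{equation}\label{eq:P2}
P_2(z)=\sum_{k\ge0}Q_2(A^kz)
\end{equation}
converges. There is a polynomial $P(y)$ of degree at most two, with $P(0)=0$ and quadratic part $P_2$, such that for $W$ in normal form and $G=e^P$,
\begin{equation}\label{eq:iterates}
W^nf=G\cdot S^nD^n(f/G),\qquad n\ge0 .
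\end{equation}
\end{lemma}

\begin{proof}
Write $u=e^Q$ with $Q(0)=0$. By \eqref{eq:u} and the Borel--Carath\'eodory inequality, $Q$ is a polynomial of degree at most two. The functions $\log\psi(z+z_0)$ and $Q(y)$ differ by an affine function, so $\log\psi$ is a polynomial with the same quadratic part as $Q$. The series $P=\sum_{k\ge0}Q\circ B^k$ converges geometrically, and $u=G/(G\circ B)$. This gives \eqref{eq:iterates}.
\end{proof}

For zero-free $\psi$, we call $W$ \emph{subcritical} if the form \eqref{eq:P2} satisfies
\begin{equation}\label{eq:sub}
\abs{P_2(z)}<\tfrac12\abs{z}^2\qquad\text{for all }z\ne0,
\end{equation}
and \emph{critical} otherwise. The distinction matters only in Section~\ref{sec:cyclic}.

\begin{eg}\label{eg:critical}
If $A$ is unitary, then $P_2=0$ and $W$ is subcritical. Now let $d=1$, $\varphi(z)=\lambda z+b$ with $\abs{\lambda}<1$, and $\psi(z)=e^{a_0+a_1z+a_2z^2}$. Then $P_2(z)=a_2z^2/(1-\lambda^2)$, and \eqref{eq:u} gives $2\abs{a_2}\le1-\abs{\lambda}^2\le\abs{1-\lambda^2}$. So $W$ is critical exactly when $\lambda$ is real and $2\abs{a_2}=1-\lambda^2$. These are the operators that need the most work in \cite{CG21}. \qed
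\end{eg}

\section{Orbits of $\wcomp$ when $\varphi$ has no fixed point}

In this section $\psi$ is zero-free and $v\ne0$. We first construct weakly dense orbits of the isometry $S$, and then give two obstructions to weak density. As in Shkarin's treatment of the shift \cite{Shk07}, the idea is to place small copies of the targets along a sequence whose differences are all distinct. The freedom in the choice of that sequence, and the explicit factor $\sqrt k$, will be needed in Section~\ref{sec:cyclic}.

\begin{thm}\label{thm:dense}
Let $(n_k)_{k\ge1}$ be positive integers with $n_{k+1}\ge2n_k$. There is a function $f\in\bigcap_{p>2}X_p$ such that the set $\{\sqrt k\,S^{n_k}f:k\ge1\}$ is weakly dense in $X_p$ for every $2<p\le\infty$.
\end{thm}

\begin{proof}
Since $X_p$ embeds continuously and densely in $X_\infty$, it is enough to consider $2<p<\infty$. Let $q<2$ be the conjugate exponent.

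For $n\in\Z$ put $\gamma_n(z)=e^{-\abs{z+nv}^2/4}$. The sum $\sum_n\gamma_n$ is bounded because $v\ne0$, and $\int\gamma_n\dm$ does not depend on $n$. So H\"older's inequality gives, for $a_n\ge0$ and $h\ge0$,
\begin{equation}\label{eq:holder}
\int\Bigl(\sum_na_n\gamma_n\Bigr)^p\dm\le C\sum_na_n^p,\qquad
\sum_n\Bigl(\int\gamma_nh\dm\Bigr)^q\le C\int h^q\dm .
\end{equation}
For a polynomial $g$ the quantity $[g]=\sup(g^\sharp/\gamma_0)$ is finite, and by \eqref{eq:S}
\begin{equation}\label{eq:bump}
(S^ng)^\sharp\le[g]\,\gamma_n,\qquad n\in\Z .
\end{equation}

Let $\pi_0,\pi_1,\dots$ list the polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$. If $k$ is an odd multiple of $2^j$, let $g_k=\pi_j$ when $[\pi_j]\le\log(k+1)$, and let $g_k=0$ otherwise. Then each $\pi_j$ equals $g_k$ for all $k$ in some infinite arithmetic progression. The sequence $a_k=k^{-1/2}\log(k+1)$ lies in $\ell^p$. Hence, by \eqref{eq:holder} and \eqref{eq:bump}, the series
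\[
f=\sum_{k\ge1}k^{-1/2}S^{-n_k}g_k
\]
converges in $X_p$. Its sum does not depend on $p$.

Let $\ell_1,\dots,\ell_r\in X_p^*$. By the Hahn--Banach theorem there is a non-negative $h\in L^q$ with $\abs{\ell_i(g)}\le\int g^\sharp h\dm$ for all $g\in X_p$ and all $i$. By \eqref{eq:holder}, the sequence $\eta(n)=\int\gamma_nh\dm$ belongs to $\ell^q(\Z)$. Put
\[
\varepsilon_k=\max_i\bigl|\ell_i\bigl(\sqrt k\,S^{n_k}f-g_k\bigr)\bigr| .
\]
From \eqref{eq:bump} we obtain
\[
k^{-1/2}\varepsilon_k\le\sum_{j\ne k}a_j\,\eta(n_k-n_j)\le\norm{a}_{\ell^p}\Bigl(\sum_{j\ne k}\eta(n_k-n_j)^q\Bigr)^{1/q}.
\]
For $j<k$ we have $n_{k-1}\le n_k-n_j<n_k$. It follows that the integers $n_k-n_j$, over all ordered pairs with $j\ne k$, are distinct. Therefore
\[
\sum_{k\ge1}k^{-q/2}\varepsilon_k^q\le\norm{a}_{\ell^p}^q\norm{\eta}_{\ell^q}^q<\infty .
\]
Since $q<2$, the series $\sum k^{-q/2}$ diverges over every infinite arithmetic progression. So $\liminf\varepsilon_k=0$ along every such progression. As the functionals were arbitrary, each $\pi_j$ lies in the weak closure of $\{\sqrt k\,S^{n_k}f\}$, and the $\pi_j$ are dense in $X_p$.
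\end{proof}

For the obstructions we write $v=\tau\omega$ with $\tau=\abs{v}>0$, and we let $T=T_\tau$ be the corresponding Weyl operator in one variable.

\begin{thm}\label{thm:small}
If $1\le p\le2$ and $E\subset X_p$ is finite-dimensional, then $\Orb(E)$ is contained in a closed hyperplane of $X_p$.
\end{thm}

\begin{proof}
The restriction $(Rf)(\zeta)=f(\zeta\omega,0)$ is bounded from $\F^2(\C^d)$ to $\F^2(\C)$, by the orthogonality of monomials. It is therefore bounded on $X_p$. Its range contains the polynomials, and $RW=TR$ by \eqref{eq:normal}. So it suffices to find a non-zero element of $\F^2(\C)$ that is orthogonal to $T^nRE$ for all $n$.

For real $s$ and $s'$, the inner product of $T_s1$ and $T_{s'}1$ is $e^{-(s-s')^2/2}$. The functions $t\mapsto(2\pi)^{-1/4}e^{ist-t^2/4}$ have the same inner products in $L^2(\R)$. Both families have dense span, by the identity theorem and by uniqueness of Fourier transforms. Matching them gives a unitary equivalence between $T$ and multiplication by $e^{i\tau t}$ on $L^2(\R)$.

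Now cut $\R$ into intervals of length $2\pi/\tau$. This identifies $T$ with multiplication by the scalar function $e^{i\tau t}$ on $L^2([0,2\pi/\tau);\ell^2(\Z))$. Let $F_1,\dots,F_N$ span the image of $RE$ in this space. By the Gram--Schmidt process we can choose, measurably in $t$, a unit vector $F(t)\in\ell^2(\Z)$ orthogonal to $F_1(t),\dots,F_N(t)$. Then $F$ is the required element.
\end{proof}

The second obstruction is in the spirit of the angle criterion for the weak topology (see \cite{MRS07} and \cite[Chapter 10]{BM09}). To treat subspaces we use the following lemma, whose case $N=1$ is a familiar weak form of the plank theorem.

\begin{lemma}\label{lem:plank}
Let $Y_1,Y_2,\dots$ be $N$-dimensional subspaces of a complex Banach space $Y$. There is a bounded linear map $L\colon Y\to\C^N$ such that $\norm{g}\le Cn^{3N}\abs{Lg}$ for all $n\ge1$ and all $g\in Y_n$.
\end{lemma}

\begin{proof}
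Auerbach's lemma and the Hahn--Banach theorem give isomorphisms $I_n\colon\C^N\to Y_n$ and linear maps $L_n\colon Y\to\C^N$, all of norm at most $N$, with $L_nI_n=I$. Let $t_1,t_2,\dots$ be independent and uniformly distributed in the unit disc, and set $L=\sum_nn^{-2}t_nL_n$. Then $LI_n=n^{-2}(t_nI-M_n)$, where the matrix $M_n$ is independent of $t_n$.

The probability that $t_n$ lies within $1/(2Nn)$ of an eigenvalue of $M_n$ is at most $1/(4n^2)$. These bounds have sum less than one. Hence there is a choice of $(t_n)$ for which $\abs{\det LI_n}\ge(2Nn^3)^{-N}$ for every $n$. The matrices $LI_n$ are uniformly bounded, so $\norm{(LI_n)^{-1}}\le Cn^{3N}$ by Cramer's rule. Finally, $g=I_n(LI_n)^{-1}Lg$ for $g\in Y_n$.
\end{proof}

\begin{thm}\label{thm:nonunitary}
Let $1\le p\le\infty$, and suppose that $A$ is invertible but not unitary. If $E\subset X_p$ has finite dimension $N$, then $\Orb(E)$ is not weakly dense.
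\end{thm}

\begin{proof}
Choose a unit vector $\xi\in V_2$ with $B\xi=\lambda\xi$, so that $0<\abs{\lambda}<1$. Define functions $R_jf$ of one variable by
\[
\frac{f(\zeta\omega,t\xi)}{G(t\xi)}=\sum_{j\ge0}(R_jf)(\zeta)\,t^j .
\]
Cauchy's estimates on $\abs{t}=1$ show that $R_j\colon X_p\to\F^\infty(\C)$ is bounded. By \eqref{eq:iterates} we have $R_jW=\lambda^jTR_j$, and so
\begin{equation}\label{eq:rates}
\norm{R_jW^nf}=\abs{\lambda}^{jn}\norm{R_jf}.
\end{equation}

The subspaces $E\cap\ker R_0\cap\dots\cap\ker R_{j-1}$ decrease with $j$. We may therefore fix $j\ge1$ such that $R_j$ vanishes on this subspace. Let $Y=\F^\infty(\C)^j$ with the sum norm, and let $\mathbf R=(R_0,\dots,R_{j-1})\colon X_p\to Y$. As $E$ is finite-dimensional, $\norm{R_jf}\le C\norm{\mathbf Rf}$ for $f\in E$. Then \eqref{eq:rates} gives
\[
\norm{R_jg}\le C\abs{\lambda}^n\norm{\mathbf Rg},\qquad g\in W^nE .
\]
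Apply Lemma~\ref{lem:plank} to $N$-dimensional subspaces $Y_{n+1}\supset\mathbf RW^nE$. Since $\abs{\lambda}^n(n+1)^{3N}$ is bounded, we obtain
\[
\abs{(R_jg)(0)}\le C\,\abs{L\mathbf Rg},\qquad g\in\Orb(E).
\]
Both sides are weakly continuous functions of $g$. The inequality fails for $g(x,y)=\ip{y}{\xi}^j$, for which $\mathbf Rg=0$ and $R_jg=1$. So this polynomial is not in the weak closure of the orbit.
\end{proof}

\section{Supercyclic weighted composition operators on Fock spaces}

We can now answer both questions from \cite{CG21}.

\begin{thm}\label{thm:super}
Let $d\ge1$, $1\le p\le\infty$ and $N\ge1$. Let $\wcomp$ be bounded on $X_p$, with $\varphi(z)=Az+b$.
\begin{enumerate}[label=(\alph*), leftmargin=*, itemsep=1ex]
\item $\wcomp$ is not $N$-supercyclic for the norm topology. In fact, the orbit of a finite-dimensional subspace always lies in a proper, weakly sequentially closed subset of $X_p$.
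\item $\wcomp$ is $N$-supercyclic for the weak topology if and only if $p>2$, $A$ is unitary and $\varphi$ has no fixed point.
\item $\wcomp$ is $N$-supercyclic for the topology of pointwise convergence if and only if $\psi$ is zero-free, $A$ is invertible and $\varphi$ has no fixed point. The same holds for locally uniform convergence.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the three parts in reverse order.

\medskip\noindent
(c) Suppose that $\dim E=N$ and that $\Orb(E)$ is pointwise dense. If $\psi(w)=0$, then the functional $f\mapsto f(w)$ annihilates the range of $W$. If $\psi$ is zero-free and $A\xi=0$ with $\xi\ne0$, then so does $f\mapsto\psi(0)f(\xi)-\psi(\xi)f(0)$. In either case $\Orb(E)$ lies in the union of $E$ and a pointwise closed hyperplane, which is a proper closed set. Hence $\psi$ is zero-free and $A$ is invertible.

Assume that $\varphi$ has a fixed point. Then $v=0$, and \eqref{eq:iterates} becomes
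\begin{equation}\label{eq:fixed}
(W^nf)/G=(f/G)\circ A^n .
\end{equation}
Let $F_1,\dots,F_N$ be a basis of $G^{-1}E=\{f/G:f\in E\}$, and let $z_1,z_2,\dots$ be distinct points of $\C^d$. On the space of $d\times d$ matrices $M$, consider the holomorphic maps
\[
s_i(M)=\bigl(F_1(Mz_i),\dots,F_N(Mz_i)\bigr).
\]
The subsheaves of $\mathcal O^N$ generated by $s_1,\dots,s_k$ are coherent and increase with $k$. By Theorem~\ref{thmC} there is a $k$ such that, near each point of the compact set $\{\norm{M}\le1\}$, the map $s_{k+1}$ is a combination of $s_1,\dots,s_k$ with holomorphic coefficients. Passing to a finite cover on which the coefficients are bounded, we get
\[
\abs{F(Mz_{k+1})}\le C\sum_{i\le k}\abs{F(Mz_i)}\qquad(F\in G^{-1}E,\ \norm{M}\le1).
\]
Take $M=A^n$. By \eqref{eq:fixed}, every $g\in\Orb(E)$ satisfies $\abs{g(z_{k+1})}\le C\sum_{i\le k}\abs{g(z_i)}$. This condition is pointwise closed, and it fails for a polynomial that vanishes at $z_1,\dots,z_k$ but not at $z_{k+1}$. This contradiction proves necessity, for both topologies.

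For sufficiency we show that some $f\in X_p$ has $\Orb(\C f)$ dense in the space of all entire functions, for locally uniform convergence. That space has a countable base of non-empty open sets $\Omega$. For each of them, the set
\[
\{f\in X_p:tW^nf\in\Omega\text{ for some }t\in\C\text{ and }n\ge0\}
\]
is norm open. By Baire's theorem it is enough to show that its closure contains an arbitrary polynomial $f_0$.

Since $G$ is zero-free, there is a polynomial $g$ with $Gg\in\Omega$. Put $h_n=S^{-n}D^{-n}g$. Then $\norm{h_n}=\norm{g(x,B^{-n}y)}\le C^n$ for $n\geq 1$, and by \eqref{eq:iterates}
\[
W^nh_n=\frac{Gg}{G\circ B^n}\longrightarrow Gg
\]
locally uniformly. On the other hand, \eqref{eq:S} and \eqref{eq:iterates} show that $W^nf_0=O(e^{-n^2\abs{v}^2/4})$ uniformly on each compact set. Let $t_n=\exp(n^{3/2})$ and $f_n=f_0+h_n/t_n$. Then $f_n\to f_0$ in norm and $t_nW^nf_n\to Gg$ locally uniformly, as required.

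\medskip\noindent
(b) A weakly dense set is pointwise dense, so the conditions in (c) are necessary. Theorem~\ref{thm:small} then forces $p>2$, and Theorem~\ref{thm:nonunitary} forces $A$ to be unitary. Conversely, under the stated conditions $W=S$ and $v\ne0$, so $W$ is weakly supercyclic by Theorem~\ref{thm:dense}.

\medskip\noindent
(a) By (b), only the case $W=S$ with $v\ne0$ remains. We argue as in \cite[Theorem 2.1]{Shk07}. Suppose that $S^{n_k}f_k\to g$ weakly, with $f_k\in E$. The sequence $(f_k)$ is bounded because $S$ is an isometry. Passing to a subsequence, we may assume that $f_k\to f\in E$, and that $(n_k)$ is constant or tends to infinity. In the first case $g\in\Orb(E)$. In the second,
\[
(S^{n_k}f_k)^\sharp(x,y)\le\norm{f_k-f}+f^\sharp\bigl(U^{n_k}(x+n_kv),y\bigr)\longrightarrow0,
\]
so $g=0$. Thus $\Orb(E)$ is weakly sequentially closed. It is a countable union of finite-dimensional subspaces, so it is not the whole of $X_p$.
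\end{proof}

\begin{rmk}\label{rmk:Men}
For $d=1$ the theorem says that the pointwise supercyclic operators are the non-zero multiples of the Weyl operators $T_b$, $b\ne0$, and that these are weakly supercyclic exactly when $p>2$. In \cite[Section 1.4]{Men21} it is asserted that no weighted composition operator on $\F^p(\C)$, $1\le p<\infty$, is pointwise supercyclic. For $\varphi(z)=z+b$ with $b\ne0$, the proof there relies on a closed disc that $\varphi$ maps into itself, and no such disc exists. The assertion is correct for all other symbols.
\end{rmk}

\section{Cyclic weighted composition operators on Fock spaces}\label{sec:cyclic}

Since a weakly supercyclic operator is cyclic, Theorem~\ref{thm:super} suggests that cyclicity also depends on $p$. The full answer is as follows.

\begin{thm}\label{thm:cyclic}
Let $d\ge1$ and $1\le p\le\infty$. Let $\wcomp$ be bounded on $X_p$, with $\varphi(z)=Az+b$. Then $\wcomp$ is cyclic if and only if $A$ is invertible and one of the following holds.
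\begin{enumerate}[label=(\alph*), leftmargin=*, itemsep=1ex]
\item $\psi$ is zero-free, $\wcomp$ is subcritical, $\varphi$ has no fixed point, and $p>2$.
\item $\psi$ is zero-free, $\wcomp$ is subcritical, $\varphi$ has a fixed point, and $A$ satisfies conditions (i) and (ii) of Theorem~\ref{thmB}.
\item $d=1$ and $\psi$ has exactly one zero, counted with multiplicity.
\end{enumerate}
\end{thm}

We prepare for the proof with three lemmas. For $\F^2(\C)$ the first is due to Izuchi~\cite{Izu05}.

\begin{lemma}\label{lem:gauss}
Let $P$ be a polynomial on $\C^d$ of degree at most two whose quadratic part satisfies \eqref{eq:sub}, and let $G=e^P$. Then $G\cdot\C[z]$ is a dense subspace of $X_p$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
We have $G^\sharp(z)\le Ce^{-c\abs{z}^2}$. So $G\cdot\C[z]\subset X_p$, and by expanding the exponential we see that its closure contains $Ge^{\ip{\cdot}{w}}$ for every $w$. Each $T_aG$ is a multiple of a function of this form. It therefore suffices to show that the closed span $Y$ of $\{T_aG:a\in\C^d\}$ is $X_p$.

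The map $a\mapsto T_aG$ is bounded and continuous, so the Bochner integral $\pi^{-d}\int e^{-\abs{a}^2/2}\,T_aG\dm(a)$ belongs to $Y$. Its value at $z$ is
\[
\pi^{-d}\int_{\C^d}G(z+a)\,e^{-\ip{z}{a}-\abs{a}^2}\dm(a)=G(0),
\]
by \eqref{eq:repro} applied to $G(z+\cdot)$ at the point $-z$. Hence $1\in Y$. As $Y$ is invariant under the Weyl operators, it contains every kernel function.
\end{proof}

\begin{lemma}\label{lem:critical}
If $\psi$ is zero-free, $A$ is invertible and $W$ is critical, then $W$ is not cyclic.
\end{lemma}

\begin{proof}
On $V_2$ write
\[
\Phi(y)=\tfrac12\abs{y}^2-\Re P(y)=\Phi_1(y)+\Phi_2(y),
\]
where $\Phi_1$ is real-linear and $\Phi_2$ is a real quadratic form. Inequality \eqref{eq:u} says that $\Phi(By)\le\Phi(y)+C$. By scaling, $\Phi_2(By)\le\Phi_2(y)$, and since $B^ny\to0$ it follows that $\Phi_2\ge0$. Thus $K=\{\Phi_2=0\}$ is a real subspace with $BK=K$.

As $W$ is critical, there is $y\ne0$ with $\abs{P_2(y)}\ge\abs{y}^2/2$, and a unimodular multiple of $y$ lies in $K$. So $K\ne\{0\}$. On $K$ the linear function $\Phi_1\circ B-\Phi_1$ is bounded above, so it vanishes, and then $\Phi_1(y)=\lim_n\Phi_1(B^ny)=0$. Consequently $\abs{G(y)}=e^{\abs{y}^2/2}$ on $K$.

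For $y\in K$ and $n\in\Z$ define
\[
\delta_{n,y}(f)=e^{-n^2\abs{v}^2/2}\,\frac{f(nv,B^ny)}{G(B^ny)} .
\]
Then $\abs{\delta_{n,y}(f)}=f^\sharp(nv,B^ny)\le\norm{f}$, and $W^*\delta_{n,y}=\delta_{n+1,y}$ by \eqref{eq:iterates}. Let $\sigma(f)$ be the supremum of $f^\sharp$ over $V_1\times\{\abs{y}\le1\}$. The function $e^{-n^2\abs{v}^2/2}f(nv,\cdot)/G$ is bounded by $C\sigma(f)$ on the unit ball of $V_2$. So, for $\abs{y}<1$ and $n\ge0$, the Schwarz lemma gives
\[
\abs{(\delta_{n,y}-\delta_{n,0})(f)}\le C\rho^n\sigma(f).
\]
Fix $\rho<\mu<1$. For $y\in K$ with $\abs{y}<1$, the series
\[
\ell_y=\sum_{n\in\Z}\mu^{-n}(\delta_{n,y}-\delta_{n,0})
\]
therefore converges in $X_p^*$. It satisfies $W^*\ell_y=\mu\ell_y$ and
\begin{equation}\label{eq:ell}
\ell_y(f)=\sum_{n\ge1}\mu^n\delta_{-n,y}(f)+O(\sigma(f)).
\end{equation}

The orbits of the group $\{B^j:j\in\Z\}$ are countable. So we can choose $y_1,y_2\in K$ on different orbits, with $0<\abs{y_i}<1$. Since $B^jy_i$ tends to $0$ as $j\to+\infty$ and to infinity as $j\to-\infty$, we have $\abs{y_1-B^jy_i}\ge c$ unless $(i,j)=(1,0)$. Also $\abs{B^{-k}y}\ge c\rho^{-k}\abs{y}$ for $k\ge0$. Hence
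\[
\abs{B^{-k}y_1}\ge c\rho^{-k},\qquad\abs{B^{-k}y_1-B^{-n}y_i}\ge c\rho^{-k}\quad\text{unless }(i,n)=(1,k).
\]
Let $f_k$ be the normalised kernel at $(-kv,B^{-k}y_1)$. These estimates and \eqref{eq:ell} give, as $k\to\infty$,
\[
\abs{\ell_{y_1}(f_k)}=\mu^k+O\bigl(e^{-c\rho^{-2k}}\bigr),\qquad\ell_{y_2}(f_k)=O\bigl(e^{-c\rho^{-2k}}\bigr).
\]
So $\ell_{y_1}$ is not a multiple of $\ell_{y_2}$. By symmetry the two functionals are linearly independent, and \eqref{eq:simple} fails.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $\psi$ is zero-free, $A$ is invertible, $W$ is subcritical and $v\ne0$. If $p>2$, then $W$ is cyclic.
\end{lemma}

\begin{proof}
If $V_2=\{0\}$ this follows from Theorem~\ref{thm:dense}, so assume that $V_2\ne\{0\}$. Fix a finite exponent $p_0\in(2,p]$ and write $X=X_{p_0}$. A change of variables shows that $D$ is bounded on $X$, since $B$ is an invertible contraction.

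For $f\in X$ let $\nu_f(x)$ be the norm of $f(x,\cdot)$ in $\F^{p_0}(V_2)$, so that $\abs{f(x,y)}\le\nu_f(x)e^{\abs{y}^2/2}$. By Fubini's theorem, for entire $g$,
\begin{equation}\label{eq:fubini}
\abs{g(x,y)}\le\nu_f(x)\,h(y)\,e^{\abs{y}^2/2}\quad\Longrightarrow\quad\norm{g}_X\le C\norm{h}_{L^{p_0}(V_2)}\norm{f}_X .
\end{equation}
As $G^\sharp(y)\le Ce^{-c\abs{y}^2}$, it follows that $(Jf)(x,y)=G(y)f(x,\varepsilon y)$ defines a bounded operator $J\colon X\to X\subset X_p$ for small $\varepsilon>0$. Its range is dense in $X_p$ by Lemma~\ref{lem:gauss}, and $WJ=JDS$ by \eqref{eq:iterates}. It is thus enough to show that $DS$ is cyclic on $X$.

By Dirichlet's approximation theorem we can choose positive integers $n_k$ with $n_{k+1}\ge2n_k$ and
\begin{equation}\label{eq:dirichlet}
\bigl|(\lambda/\abs{\lambda})^{n_k}-1\bigr|\le1/k\qquad\text{for every eigenvalue }\lambda\text{ of }B .
\end{equation}
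Let $f$ be the function that Theorem~\ref{thm:dense} provides for this sequence. Suppose that a non-zero $\ell\in X^*$ satisfies $\ell(D^nS^nf)=0$ for all $n\ge0$. We reach a contradiction by isolating the dominant term of $\ell D^n$, a device used in \cite{BT24} for the iterates themselves.

The operator $D$ acts invertibly on the polynomials of degree at most any given integer. Every polynomial is therefore a sum of polynomial generalised eigenvectors of $D$. So $\ell$ is non-zero on one such generalised eigenvector, with eigenvalue $\mu_0\ne0$ say. Choose an integer $M$, larger than its degree, with $\rho^M<\abs{\mu_0}$.

Let $\Pi g$ be the sum of the terms of degree less than $M$ in the Taylor expansion of $g$ with respect to $y$. Cauchy's estimates and the Schwarz lemma give
\[
\abs{\Pi g(x,y)}\le C\nu_g(x)(1+\abs{y})^M,\qquad\abs{(g-\Pi g)(x,y)}\le C\nu_g(x)\abs{y}^Me^{\abs{y}^2/2}.
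\]
By \eqref{eq:fubini}, the first estimate shows that $\Pi$ is a bounded projection on $X$. It commutes with $D$. In the second estimate we replace $y$ by $B^ny$, with $n$ so large that $\norm{B^n}\le1/2$. Then \eqref{eq:fubini} gives
\[
\norm{D^n(I-\Pi)}=O(\rho^{Mn}).
\]

On the range of $\Pi$, the operator $D$ is annihilated by the characteristic polynomial of its action on the polynomials in $y$ of degree less than $M$. The roots $\mu$ of that polynomial are products of eigenvalues of $B$, the empty product included. So $\Pi=\sum_\mu\Pi_\mu$ is a finite sum of bounded, mutually annihilating projections onto generalised eigenspaces of $D$. Setting $\ell_{\mu,i}=\mu^{-i}\ell(D-\mu)^i\Pi_\mu$, we obtain the finite expansion
\begin{equation}\label{eq:expansion}
\ell D^n=\sum_{\mu,i}\binom ni\mu^n\,\ell_{\mu,i}+O(\rho^{Mn})\qquad\text{in }X^* .
\end{equation}

Let $r$ be the largest value of $\abs{\mu}$ for which some $\ell_{\mu,i}$ is non-zero. Then $r\ge\abs{\mu_0}>\rho^M$. Let $s$ be the largest $i$ such that $\ell_{\mu,i}\ne0$ for some $\mu$ of modulus $r$, and put $\ell_\infty=\sum_{\abs{\mu}=r}\ell_{\mu,s}$. This functional is non-zero, because $\ell_\infty\Pi_\mu=\ell_{\mu,s}$ when $\abs{\mu}=r$. For these $\mu$, \eqref{eq:dirichlet} gives $(\mu/r)^{n_k}=1+O(1/k)$. Since $n_k\ge k$, it follows from \eqref{eq:expansion} that
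\[
\binom{n_k}{s}^{-1}r^{-n_k}\,\ell D^{n_k}=\ell_\infty+O(1/k)\qquad\text{in }X^* .
\]
The left-hand side vanishes at $S^{n_k}f$, a vector of norm $\norm{f}$. Hence $\ell_\infty(\sqrt k\,S^{n_k}f)\to0$. But by Theorem~\ref{thm:dense} these numbers are dense in $\C$. So no such $\ell$ exists, and $f$ is cyclic for $DS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Suppose first that $\psi$ is zero-free. If $A\xi=0$ with $\xi\ne0$, then the functionals $f\mapsto\psi(0)f(t\xi)-\psi(t\xi)f(0)$, $t=1,2$, are independent elements of $\ker W^*$. So $W$ is not cyclic, by \eqref{eq:simple}. In view of this and Lemma~\ref{lem:critical}, we may assume that $A$ is invertible and $W$ is subcritical. If $\varphi$ has no fixed point, then Theorem~\ref{thm:small} and Lemma~\ref{lem:free} show that $W$ is cyclic exactly when $p>2$.

If $\varphi$ has a fixed point, define
\[
(J_1f)(z)=G(z)f(\varepsilon z),\qquad(J_2f)(z)=(f/G)(\varepsilon z).
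\]
Both $\abs{G(z)}$ and $1/\abs{G(z)}$ are at most $Ce^{(1/2-c)\abs{z}^2}$. So, for small $\varepsilon>0$, the estimate $f^\sharp\le\norm{f}$ shows that $J_1\colon\F^2\to X_p$ and $J_2\colon X_p\to\F^2$ are bounded. Their ranges contain $G\cdot\C[z]$ and $\C[z]$ respectively, so both are dense, the first by Lemma~\ref{lem:gauss}. By \eqref{eq:fixed}, $WJ_1=J_1C_A$ and $J_2W=C_AJ_2$. Hence $J_1$ and $J_2$ carry cyclic vectors to cyclic vectors, and $W$ is cyclic on $X_p$ if and only if $C_A$ is cyclic on $\F^2$. Theorem~\ref{thmB} completes this case.

\medskip

Suppose now that $\psi$ has a zero. Evaluation at a zero of $\psi$ belongs to $\ker W^*$. When $d=1$, so does evaluation of the derivative at a multiple zero. When $d\ge2$, the zero set is infinite. By \eqref{eq:simple}, cyclicity therefore forces (c). It also forces $A\ne0$, since otherwise $W$ has rank one.

Conversely, assume (c) and let $A=\lambda\ne0$. As $\psi$ has a zero, Lemma~\ref{lem:normal} shows that $\abs{\lambda}<1$ and that we may take $(Wf)(z)=u(z)f(\lambda z)$. By \eqref{eq:u} and Hadamard's theorem we have, up to a constant factor, $u(z)=(z-w)e^{Q(z)}$ with $Q(z)=a_1z+a_2z^2$. Moreover,
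\[
\abs{z^2-w^2}\,e^{2\Re(a_2z^2)}=\abs{u(z)u(-z)}\le Ce^{(1-\abs{\lambda}^2)\abs{z}^2}.
\]
Letting $z\to\infty$ along a ray on which $a_2z^2\ge0$, we find that $2\abs{a_2}<1-\abs{\lambda}^2\le\abs{1-\lambda^2}$. So the quadratic part of $P(z)=\sum_{k\ge0}Q(\lambda^kz)$ satisfies \eqref{eq:sub}. With $G=e^P$ we have
\[
(W^nG)(z)=G(z)\prod_{k=0}^{n-1}(\lambda^kz-w).
\]
The product has degree exactly $n$, so these functions span $G\cdot\C[z]$. By Lemma~\ref{lem:gauss}, $G$ is a cyclic vector.
\end{proof}

\begin{rmk}
According to \cite[Theorem 1.1]{Men21}, a bounded operator with symbol $\lambda z+b$ is cyclic on $\F^2(\C)$ if and only if $\psi$ is zero-free and $\lambda^k\ne\lambda$ for all $k\ge2$. Each implication has exceptions. The operator $f\mapsto zf(z/2)$ has the cyclic vector $1$. The operator $f\mapsto e^{3z^2/8}f(z/2)$ is bounded by \cite[Example 3.1]{CG21} and critical by Example~\ref{eg:critical}, so it is not cyclic.
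\end{rmk}

\section{Concluding remarks}

Theorems~\ref{thm:super} and~\ref{thm:cyclic} show that the exponent $p$ matters only when the symbol has no fixed point. This cannot happen for a bounded unweighted composition operator, because $\psi=1$ in \eqref{eq:M} forces $v=0$, as one sees by taking $z=tv$ with $t\to+\infty$. The existence of weakly supercyclic operators is thus an effect of the multiplier.

We have described the operators but not their vectors. Theorem~\ref{thm:dense} gives a single function that is weakly supercyclic for a Weyl operator $T_b$, $b\neq0$, on $\F^p$ for every $p>2$. It would be interesting to know how rapidly $f^\sharp$ can decay for such a function. The remaining question in \cite{CG21}, which concerns paranormality, is not addressed here.

\end{document}
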